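\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\A{\mathcal A}
\def\B{\mathcal B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\inte}{int}
\newcommand{\Fin}{\mathrm{Fin}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title{On the Delone property of spectra with polygonal alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the spectrum of an arbitrary base $\beta$ whose digits are $0$ and the $n$-th roots of unity. For all real $\beta>1$ when $n\geq3$, and for all complex $\beta$ when $n\geq9$, we prove that the spectrum is a Delone set if and only if $\beta$ is a Pisot number relative to the $n$-th cyclotomic field and the origin is interior to the corresponding attractor. We deduce that a Delone spectrum exists for some complex base exactly when $n$ is one of $3,4,5,6,7,8,10,12,14,18$.
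\end{abstract}
\maketitle

\section{Introduction}

A point set that models a quasicrystal is expected to be a \emph{Delone set}, i.e.\ uniformly discrete and relatively dense, and to have a rotational symmetry which no lattice has. Often one asks for a \emph{Meyer set}, a Delone set whose difference set is also uniformly discrete. Positional number systems offer a simple supply of candidates. Given a base $\beta\in\C$, $|\beta|>1$, and a finite alphabet $\B\subset\C$, define the \emph{spectrum} and the \emph{attractor}
$$
X^\B(\beta)=\Big\{\sum_{j=0}^k a_j\beta^j: k\in\N,\ a_j\in\B\Big\},\qquad
F^\B(\beta)=\Big\{\sum_{j\geq1}a_j\beta^{-j}: a_j\in\B\Big\}.
$$
The spectrum has $n$-fold symmetry if we take the polygonal alphabet
$$
\A_n=\Delta_n\cup\{0\},\qquad \Delta_n=\{\omega^j:j\in\Z\},\qquad \omega=e^{2\pi i/n},\quad n\geq3.
$$

These spectra were introduced as models of quasicrystals by Hare, Mas\'akov\'a and V\'avra~\cite{HMV}. They take for $\beta$ a Pisot-cyclotomic number, i.e.\ a Pisot number with $\Z[\beta]=\Z[2\cos\frac{2\pi}n]$, and show that the spectrum is then uniformly discrete. They also give a criterion for relative density of discrete spectra (Theorem~\ref{t:HMV} below). It yields exactly eight Delone spectra with a quadratic or cubic Pisot-cyclotomic base, of orders $5,7,8,10,12,14,18$. This leaves open which other bases, and which other orders, give Delone sets.

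Spectra with digits $0,\dots,m$ go back to Erd\H os, Jo\'o and Komornik~\cite{EJK}. That a Pisot condition is sufficient for uniform discreteness is known in many settings~\cite{Garsia,FP,BM}. Its necessity is harder. On the line, the following was obtained by Feng~\cite{Feng}, building on work of Akiyama and Komornik~\cite{AK}.

\begin{thm}[\cite{Feng}]\label{t:Feng}
Let $\beta>1$ and let $m\geq1$ be an integer. Then $X^{\{-m,\dots,m\}}(\beta)$ is dense in $\R$ if and only if $\beta<m+1$ and $\beta$ is not a Pisot number.
\end{thm}

Bandt and Meyer~\cite{BM} recently conjectured that if a Delone set satisfies $\Lambda=\beta\Lambda+\B$ with $\beta>1$, then $\beta$ is a Pisot number and $\Lambda$ is a Meyer set. They derive the first conclusion from Feng's work when $\B$ contains an arithmetic progression with more than $\beta$ terms. For $\A_n$ this covers $\beta<2$, and $\beta<3$ if $n$ is even. It gives no relation between $\beta$ and $n$, and it does not apply to non-real bases.

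We say that $\beta\in\C$, $|\beta|>1$, is \emph{$n$-Pisot} if it is an algebraic integer and $|\sigma(\beta)|<1$ for every embedding $\sigma:\Q(\beta,\omega)\to\C$ other than the identity and complex conjugation. A real $\beta>1$ is $n$-Pisot exactly when it is a Pisot number and $\cos\frac{2\pi}n\in\Q(\beta)$. Our main result makes no arithmetic assumption on the base.

\begin{thm}\label{t:main}
Let $n\geq3$ and $\beta\in\C$, $|\beta|>1$. Suppose that $n\geq9$, or that $\beta$ is real and positive. Then the following statements are equivalent.
\begin{enumerate}
\item $X^{\A_n}(\beta)$ is a Delone set.
\item $X^{\A_n}(\beta)$ is a Meyer set.
\item $\beta$ is $n$-Pisot and $0\in\inte F^{\A_n}(\beta)$.
\end{enumerate}
\end{thm}

The condition on the interior holds if $|\beta|\leq1+2\cos\frac{2\pi}n$, and for $n\geq4$ it fails if $|\beta|\geq1+2\cos\frac\pi n$. Theorem~\ref{t:main} leads to a restriction on the symmetry which is valid for all bases without exception.

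\begin{thm}\label{t:orders}
Let $n\geq3$. There exists $\beta\in\C$, $|\beta|>1$, such that $X^{\A_n}(\beta)$ is a Delone set if and only if
$$
n\in\{3,4,5,6,7,8,10,12,14,18\}.
$$
\end{thm}

In particular, the list of eight spectra in~\cite{HMV} remains complete when Pisot-cyclotomic numbers of all degrees $\geq2$ are allowed. We also show that each of the orders $12$ and $18$ admits only one base $\beta>1$, while the order $10$ admits infinitely many.

Sections~\ref{s:rd} and~\ref{s:ud} collect general facts. Theorem~\ref{t:main} is proved in Section~\ref{s:large} for $n\geq9$ and in Section~\ref{s:small} for $n\leq8$. Section~\ref{s:orders} treats the possible orders.

\section{Relative density of the spectrum}\label{s:rd}

We write $\A=\A_n$, $X=X^\A(\beta)$, $F=F^\A(\beta)$ and
$$
\alpha=\frac\pi n,\qquad b=|\beta|,\qquad b_0=1+2\cos2\alpha,\qquad \rho=\frac1{b-1}.
$$
Let $P$ be the convex hull of $\Delta_n$, let $B_r(z)$ be the open disc of radius $r$ about $z$, and put $B_r=B_r(0)$. Set $X_k=\{\sum_{0\leq j<k}a_j\beta^j:a_j\in\A\}$, $D=\A-\A$ and $T=X-X=X^D(\beta)$. We have
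$$
X=\beta^kX+X_k,\qquad \beta^kF=X_k+F,\qquad F\subset\overline B_\rho .
$$
A set is called \emph{discrete} if its bounded subsets are finite.

\begin{thm}[{\cite[Theorem 2.9]{HMV}}]\label{t:HMV}
Let $0\in\B$ and let $X^\B(\beta)$ be discrete. Then the following are equivalent: {\rm(1)} $X^\B(\beta)$ is relatively dense; {\rm(2)} $\C=X^\B(\beta)+F^\B(\beta)$; {\rm(3)} $0\in\inte F^\B(\beta)$.
\end{thm}

The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) clearly hold without discreteness. We shall need explicit neighbourhoods of $0$ inside $F$. The bound $b_0$ in the next lemma is due to Herreros~\cite{Her}, and the case $n=3$ is also in~\cite{BM}.

\begin{lem}\label{l:inner}
{\rm(a)} If $b\leq b_0$, then $B_{1/(2\cos\alpha)}\subset F$. If $b\leq2$ and $n\geq9$, then $B_{3/4}\subset F$.

{\rm(b)} If $1<\beta\leq2$ and $n\geq4$, or if $1<\beta\leq\frac32$ and $n=3$, then $P\subset F$.
\end{lem}

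\begin{proof}
A bounded set $V$ with $\beta V\subset V+\A$ lies in $F$, by iteration.

(a) A point of modulus $s$ is within $|se^{i\alpha}-1|$ of $\Delta_n$, and this bound is convex in $s$. So $V=\overline B_r$ works if the bound is at most $r$ for $s=r$ and for some $s\geq br$. For $r=1/(2\cos\alpha)$ it equals $r$ at $s=r$ and at $s=b_0r$. For $n\geq9$ it is less than $\frac34$ at $s=\frac34$ and at $s=\frac32$.

(b) For $n\geq4$ we show $2P\subset P+\A$. By symmetry it suffices to cover the triangle with vertices $0,2,1+\omega$. Its part outside $P$ has vertices $1,2,1+\omega,\frac{1+\omega}2$. These lie in $1+P$, because $|\frac{\omega-1}2|=\sin\alpha\leq\cos\alpha$. For $n=3$, each point of $P$ has a barycentric coordinate $\geq\frac13$, so $3P\subset2P+\Delta_3$ and we take $V=2P$.
\end{proof}

\begin{lem}\label{l:outer}
Let $b>2$. Then $X$ is discrete. If $X$ is relatively dense, then $B_{1-\rho}\subset F$, $n\geq4$ and $b<1+2\cos\alpha$.
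\end{lem}

\begin{proof}
If the leading non-zero digit of $x\in X$ is at position $k$, then $|x|\geq b^k(1-\rho)+\rho$. Hence $X$ is discrete, its non-zero elements have modulus at least $1$, and those outside $\A$ have modulus at least $b-1$.

Let $X$ be relatively dense. Then $\C=X+F$, which gives $B_{1-\rho}\subset F$. Comparing areas in $\beta F=\A+F$, we get $b^2\leq n+1$, so $n\geq4$. Put $r=1/(2\cos\alpha)\leq\cos\alpha$ and suppose that $b\geq1+2\cos\alpha$, i.e.\ $\rho\leq r$. For $0<s<r$, the distance from $se^{i\alpha}$ to $\Delta_n$ exceeds $|re^{i\alpha}-1|=r$, and its distance to $X\setminus\A$ exceeds $2\cos\alpha-r\geq r$. Thus $se^{i\alpha}\in F$, and in the limit $re^{i\alpha}=\sum_{j\geq1}a_j\beta^{-j}$ with $a_j\in\A$. As $r\geq\rho$, we must have $a_j\beta^{-j}=b^{-j}e^{i\alpha}$ for all $j$. Then $e^{i\alpha}=a_1^2/a_2\in\Delta_n$, which is false.
\end{proof}

\begin{coro}\label{c:nodisc}
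If $n\geq6$ or $\beta>1$, then Theorem~\ref{t:HMV} holds for $\B=\A_n$ without the assumption of discreteness.
\end{coro}

\begin{proof}
By the two lemmas, either $0\in\inte F$ or $X$ is discrete, except possibly for $n=3$ and $\beta>\frac32$. In that case an element $x\in X$ with leading digit $a$ at position $k$ has $\re(\bar ax)\geq\beta^k(1-\rho/2)$, so $X$ is again discrete.
\end{proof}

\begin{ex}
For general alphabets, discreteness cannot be dropped. Take $\beta=3$, $\B_0=\{0,1,i,1+i\}$ and $\B=\B_0\cup\{a\}$, where $a=-\sum_{j\geq1}c_j3^{-j}$ and the sequence $(c_j)$ contains every finite word over $\B_0$. The points $3^ka+\sum_{j\leq k}c_j3^{k-j}$ of the spectrum are dense in $-F^{\B_0}(3)$. The closure of $X^\B(3)$ is invariant under $z\mapsto3z+c$ for $c\in\B_0$, so it contains $X^{\B_0-\B_0}(3)=\Z[i]$. Thus $X^\B(3)$ is relatively dense, although $\#\B=5<9$ and so $F^\B(3)$ has area zero. This also shows that the necessary condition $\#\B\geq|\beta|^2$ of \cite[Theorem~2.4]{HMV} should be stated for discrete spectra only.
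\end{ex}

\section{Uniform discreteness and overlaps}\label{s:ud}

The easy direction of Theorem~\ref{t:main} is the usual norm argument, cf.~\cite{Garsia,HMV,FP}.

\begin{prop}\label{p:suff}
If $\beta$ is $n$-Pisot and $0\in\inte F$, then $X$ is a Meyer set.
\end{prop}

\begin{proof}
The set $X$ is relatively dense. A non-zero $y\in T-T$ is an algebraic integer, so its norm from $\Q(\beta,\omega)$ is at least $1$. The factors of this norm other than $y$ and $\bar y$ are bounded independently of $y$, by geometric series. Hence $|y|$ is bounded from below, and $T\supset X$ is uniformly discrete.
\end{proof}

It remains to show that the base of a Delone spectrum is $n$-Pisot. \emph{Until the end of Section~\ref{s:small} we assume that $X$ is a Delone set.} Then $\C=X+F$ and $0\in\inte F$ by Theorem~\ref{t:HMV}.

A \emph{tile} of level $k\in\Z$ is a set $\beta^{-k}(x+F)$ with $x\in X$; the set determines $k$ and $x$. For each $j\geq0$ this tile is the union of its \emph{descendants} of level $k+j$,
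$$
\beta^{-k-j}(\beta^jx+y+F),\qquad y\in X_j.
$$
If $Q$ and $Q+s$ are both tiles, then the descendants of $Q+s$ are those of $Q$ translated by $s$. The next lemma uses a patch of maximal cardinality, a device familiar from the theory of weak separation~\cite{Zerner,Feng}.

\begin{lem}\label{l:common}
There is $m\in\N$ with the following property. If a tile $Q$ of level $k$ is contained in a tile $Q_0$, then $Q$ and $Q_0$ have a common descendant of level $k+m$.
\end{lem}

\begin{proof}
By uniform discreteness we can choose $z\in\C$ so that $Z=X\cap\overline B_\rho(z)$ has the largest possible cardinality. Take $m$ with $Z\subset X_m$. For $x\in X$ we have $\beta^mx+Z\subset X$, so maximality gives
\begin{equation}\label{e:max}
X\cap\overline B_\rho(\beta^mx+z)=\beta^mx+Z.
\end{equation}
Since $z\in X+F$, we also have $z\in Z+F\subset\beta^mF$.

Let $Q=\beta^{-k}(x+F)$. The point $\beta^{-k-m}(\beta^mx+z)$ lies in $Q$, and hence in some descendant $\beta^{-k-m}(y+F)$ of $Q_0$. By~\eqref{e:max}, $y\in\beta^mx+Z$. So this tile is a descendant of $Q$ too.
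\end{proof}

\begin{coro}\label{c:common}
Let $t\in T$ and let $Q$ be a tile of level $k$ with $Q\subset F$ and $Q+t\subset F$. Then $Q$ has a descendant $Q'$ such that $Q'+t$ is a tile. Moreover, $\beta^{k+2m}t\in X_{k+2m}-X_{k+2m}$.
\end{coro}

\begin{proof}
Write $t=y-x$ with $x,y\in X$. Let $Q_1$ be a common descendant of $Q$ and $F$ of level $k+m$. Then $Q_1+y$ is a tile contained in the tile $x+F$, so these two have a common descendant $Q'+y$ of level $k+2m$. Now $Q'$ descends from $Q$, and both $Q'$ and $Q'+t$ descend from $F$.
\end{proof}

\section{Spectra of order $n\geq9$}\label{s:large}

Let $n\geq9$. We first find a difference of two points of $X$ which is short compared with $F$. By composing its rotations we obtain arbitrarily small translations which respect the tiles locally. These control the conjugates of $\beta$.

If $n=12$ and $\beta\in(1+\sqrt3)\Delta_{12}$, then $\beta$ is visibly $12$-Pisot. We exclude this case throughout the section.

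\subsection{A short difference}

\begin{lem}\label{l:short}
There are $r>0$ and $t\in T$ such that $B_r\subset F$ and $0<|t|<r$.
\end{lem}

\begin{proof}
Put $\ell_k=2\sin k\alpha$ and
$$
C_k=\pm\Delta_n(\omega^k-1)=\{\pm i\ell_ke^{i(2j+k)\alpha}:j\in\Z\}\subset D.
$$
If $b\leq2$, take $r=\frac34$ and $t=1-\omega$, since $\ell_1<0.69$.

Let $b>2$. By Lemmas~\ref{l:inner} and~\ref{l:outer} we may take $r=\frac12$ if $b\leq b_0$, and $r=1-\rho$ if $b>b_0$. Put $w=\beta(1-\omega)$, so that $w-D\subset T$. We have
$$
\ell_2/\ell_1<2,\qquad \ell_3/\ell_1=b_0,\qquad \ell_4/\ell_1=2\cos\alpha+2\cos3\alpha\geq1+2\cos\alpha>b.
$$
Hence $\ell_2<|w|<\ell_4$, and $w\in\Delta_n-\Delta_n$ is possible only if $b=b_0$ and $w\in C_3$. If the arguments of $w$ and $d$ differ by at most $\psi$, then
\begin{equation}\label{e:dist}
|w-d|^2\leq(|w|-|d|)^2+|w||d|\psi^2 .
\end{equation}

\emph{Case $n=9$, $b>b_0$.} Here $\sqrt3=\ell_3<|w|<1.970$. We take $t=w-d$ with $d\in C_3$ and $\psi=\pi/18$. If $b\leq2.7$, then $|w|<1.847$ and~\eqref{e:dist} gives $|t|^2<0.112$, while $r>0.347$. If $b>2.7$, it gives $|t|^2<0.162$, while $r>0.411$.

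\emph{Case $n=10$, $b>b_0$.} Here $1.618<\ell_3<|w|<1.794$ and $\ell_4<1.903$. The arguments of $C_3$ and $C_4$ alternate in steps of $\pi/10$. So we can use either $d\in C_3$ with $\psi=3\pi/50$, or $d\in C_4$ with $\psi=\pi/25$. In both cases $t=w-d$ has $|t|^2<0.14$, while $r>0.381$.

\emph{Case $b\leq b_0$ or $n\geq11$.} Here $|w|\leq2\cos\alpha$, because $|w|\leq\sqrt3$ for $n=9$ and $|w|<6\sin\alpha$ for $n\geq10$. Hence $P$ and $P+w$ meet, and so do their boundaries. Thus $w=z-z'$ with $z,z'$ on edges of $P$. Choose endpoints $a,a'$ of these edges independently at random, with means $z,z'$. Each has variance at most $\ell_1^2/4$. So for some choice, $t=w-(a-a')$ satisfies $|t|\leq\ell_1/\sqrt2$. This is less than $\frac12$ for all $n\geq9$. For $n\geq11$ it is less than $0.399$, while $1-1/(b_0-1)>0.405$. Thus $|t|<r$.

If this $t$ is zero, then $w\in C_3$ and $r=\frac12$, and we choose again. For $n\geq13$ take $t=1-\omega$, as $\ell_1<0.48$. For $n=9,10,11$ subtract from $w$ the point of $C_5$ on the same ray, which gives $0<|t|=\ell_5-\ell_3<0.47$. For $n=12$ we are in the excluded case.
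\end{proof}

\subsection{Local translations}

We call $s\in\C$ a \emph{shift on} an open set $U$ if every tile $Q\subset U$ has a descendant $Q'$ such that $Q'+s$ is a tile. A shift on $U$ is a shift on each open subset of $U$. The first of the following rules is Corollary~\ref{c:common}, and the others follow from the definition.
\begin{enumerate}
\item[(S1)] If $t\in T$ and $U\cup(U+t)\subset F$, then $t$ is a shift on $U$.
\item[(S2)] If $s$ is a shift on $U$ and $s'$ is a shift on $U+s$, then $s+s'$ is a shift on $U$.
\item[(S3)] If $s$ is a shift on $U$, then $\beta^k\omega^js$ is a shift on $\beta^k\omega^jU$ for all $j,k\in\Z$.
\end{enumerate}

\begin{lem}\label{l:tiny}
There is $\epsilon>0$ such that $\Z[\omega,\beta]$ contains arbitrarily small $s\neq0$ for which $s$ and $-s$ are shifts on $B_\epsilon$.
\end{lem}

\begin{proof}
Take $r,t$ from Lemma~\ref{l:short} and put $2\epsilon=r-|t|$. We have $\pm\Delta_n=\Delta_N$ with $N\geq10$ even; let $\zeta=e^{2\pi i/N}$. Let $O\subset\Z[\omega]$ be the set of points that can be reached from $0$ by steps in $\Delta_N$ without leaving $\overline B_1$. We claim that $O$ is infinite.

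Let $u\in O$. If $v\in\Delta_N$ makes an angle at most $\pi/3$ with $-u$, then $|u+v|^2\leq|u|^2-|u|+1\leq1$. So there are three consecutive steps $v=\zeta^{j-1},\zeta^j,\zeta^{j+1}$ with $u+v\in O$. Put $l=N/2-1$ if $4\mid N$, and $l=N/2-2$ otherwise. The automorphism $\sigma:\zeta\mapsto\zeta^l$ satisfies $\sigma(\zeta+\zeta^{-1})<0$. Therefore
$$
\sigma(\zeta^{j-1})+\sigma(\zeta^{j+1})+|\sigma(\zeta+\zeta^{-1})|\,\sigma(\zeta^j)=0.
$$
Consequently one of the three steps has $\re\big(\overline{\sigma(u)}\sigma(v)\big)\geq0$, and then $|\sigma(u+v)|>|\sigma(u)|$. So $|\sigma|$ has no maximum on $O$, which proves the claim.

For $u\in O$, apply (S1) and (S2) along a path from $0$ to $tu$ and along its reverse. We see that $tu$ is a shift on $B_{2\epsilon}$ and that $-tu$ is a shift on $B_{2\epsilon}(tu)$. Hence $t(u-u')$ is a shift on $B_\epsilon$ whenever $u,u'\in O$ and $|t(u-u')|<\epsilon$. As $O$ is bounded and infinite, the lemma follows.
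\end{proof}

Call a dense additive subgroup $G\subset\C$ \emph{good} if, for some $\eta>0$, all elements of $G\cap B_\eta$ are shifts on $B_\eta$.

\begin{lem}\label{l:good}
There is a non-zero $s_0\in\Z[\omega,\beta]$ such that $G_d=s_0\sum_{j=0}^d\beta^j\Z[\omega]$ is good for every $d\geq0$.
\end{lem}

\begin{proof}
Suppose that $V=-V\subset B_\eta$ consists of shifts on $B_{5\eta}$ and generates a dense group. We show that this group is good. Let $s=v_1+\dots+v_l$ with $v_j\in V$ and $|s|<\eta$. By the Steinitz lemma~\cite{GS}, plane vectors of length at most $\eta$ with sum zero can be ordered so that all partial sums have length at most $2\eta$. Order $v_1,\dots,v_l,-s$ in this way, and then permute cyclically so that $-s$ comes last. All partial sums now have length at most $4\eta$. By (S2), $s$ is a shift on $B_\eta$.

Take $s_0$ from Lemma~\ref{l:tiny} with $|s_0|<\epsilon/5$. Since $\Z[\omega]$ is dense, the choice $V=\pm\Delta_ns_0$ shows that $G_0$ is good. By (S3), so is each $\beta^jG_0$. A dense group is generated by its elements in any disc about $0$. So for $G_d$ we can take $V=\bigcup_{j=0}^d(\beta^jG_0\cap B_\eta)$ with $\eta$ small.
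\end{proof}

Let $\Fin$ be the set of finite sums $\sum_{j=1}^kd_j\beta^{-j}$ with $d_j\in D$.

\begin{lem}\label{l:fin}
There is $c>0$ such that every $s\in B_c$ which is a shift on some neighbourhood of $0$ belongs to $\Fin$.
\end{lem}

\begin{proof}
Choose $h$ with $X\cap\overline B_{1+\rho}\subset X_h$ and put $c=b^{-h}$. Let $j\geq h$ and $x\in X$, $|x|<cb^j$. Writing $x=\beta^{j-h}x'+x''$ with $x'\in X$ and $x''\in X_{j-h}$, we find $|x'|\leq1+\rho$. Hence $x\in X_j$.

Now take $k\geq h$ so large that $Q=\beta^{-k}F$ lies in the given neighbourhood and $Q\cup(Q+s)\subset B_c$. Some descendant $Q'=\beta^{-j}(x+F)$ of $Q$ satisfies $Q'+s=\beta^{-j}(y+F)$ with $y\in X$. As $0\in F$, we have $|x|,|y|<cb^j$. So $x,y\in X_j$ and $s=\beta^{-j}(y-x)\in\Fin$.
\end{proof}

\subsection{The conjugates of the base}

The use of a Galois embedding as a map of the plane in the next proof is reminiscent of Thurston's treatment of expansion constants of tilings~\cite{Th}.

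\begin{prop}\label{p:large}
The number $\beta$ is $n$-Pisot.
\end{prop}

\begin{proof}
By Lemmas~\ref{l:tiny} and~\ref{l:fin}, some non-zero number is both a polynomial in $\beta$ and a polynomial in $\beta^{-1}$ without constant term, with coefficients in $\Z[\omega]$. So $L=\Q(\beta,\omega)$ is a number field.

Let $v$ be a place of $L$ with $|\beta|_v>1$. Then $|\cdot|_v$ is bounded on $\Fin$, say by $C$. Let $k\in\N$. For all sufficiently small $s\in G_1$, the number $\beta^ks$ lies in $B_c$ and is a shift near $0$ by (S3). Then $\beta^ks\in\Fin$, and so $|s|_v\leq C|\beta|_v^{-k}$. Thus the inclusion of $G_1$ in the completion $L_v$ is continuous for the Euclidean topology on $G_1$. It extends to a non-zero continuous additive map $\Phi:\C\to L_v$.

Since $\C$ is connected, $v$ cannot be non-archimedean. Hence $\beta$ is an algebraic integer. If $v$ comes from an embedding $\sigma:L\to\C$, then $\Phi$ extends $\sigma|_{G_1}$ and has the form $\Phi(z)=pz+q\bar z$. For $\xi\in\{\beta,\omega\}$ the identity $\Phi(\xi z)=\sigma(\xi)\Phi(z)$ holds on $G_0$, and therefore on $\C$. If $p\neq0$, it gives $\sigma(\xi)=\xi$. If $q\neq0$, it gives $\sigma(\xi)=\bar\xi$. So $\sigma$ is the identity or complex conjugation.

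It remains to exclude an embedding $\sigma$ with $|\sigma(\beta)|=1$. For such $\sigma$, complex conjugation inverts both generators of $\sigma(L)$. Hence $L$ has an automorphism $\iota$ with
$$
\iota(\beta)=\beta^{-1},\qquad\iota(\omega)=\omega^{-1}.
$$
It preserves $D$, and so $\iota(\Fin)\subset T$. The identity, $\iota$ and $\sigma$ define three different archimedean places, since $\beta$ has a different modulus at each. For $d=[L:\Q]$, the group $G_d$ is a full lattice in $L\otimes_\Q\R$. Apply Minkowski's theorem to a product of discs which are small at the first two places and large at the third. We obtain non-zero $s\in G_d$ with both $|s|$ and $|\iota(s)|$ arbitrarily small. By Lemmas~\ref{l:good} and~\ref{l:fin}, $s\in\Fin$. Then $\iota(s)$ is an arbitrarily small non-zero element of $T$, contrary to the uniform discreteness of $X$.
\end{proof}

\section{Spectra of order $n\leq8$ with a real base}\label{s:small}

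Let $\beta>1$. By Lemma~\ref{l:outer}, $\beta\leq2$ if $n=3$, and $\beta<1+2\cos\alpha$ otherwise.

\subsection{Cases $n=3,4,6$}

The set $D$ contains $0,\pm1$, and for $n=4,6$ also $\pm2$. Since $0$ is isolated in $T$, Theorem~\ref{t:Feng} shows that $\beta$ is a Pisot number (note that $2$ is one). As $\cos2\alpha\in\Q$, it is $n$-Pisot.

\subsection{Cases $n=5,7,8$}

We work on a line $\xi\R$. Put $\xi=2i\sin\alpha$ for $n=5,7$, and $\xi=1$ for $n=8$. Let $\tau=2\cos\frac\pi5$ be the golden ratio, $u=2\cos\frac\pi7$ and $v=u^2-1$. Define $E=E_+\cup(-E_+)$ by Table~\ref{tab:E}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccc}
\hline
$n$ & $E_+$ & $E_\sigma$ for $\sigma$ non-trivial on $\Q(\cos2\alpha)$\\
\hline
5 & $\{0,1,\tau\}$ & $\{-\tau,0,1\}$\\
7 & $\{0,1,u,v\}$ & $\{-v,0,1,u\}$ or $\{-u,0,1,v\}$\\
8 & $\{0,1,\sqrt2,2\}$ & $\{-\sqrt2,0,1,2\}$\\
\hline\\
\end{tabular}
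\caption{The digits on the line, and the sets $E_\sigma=\{e\in E:\sigma(e)\geq0\}$.}
\label{tab:E}
\end{table}

We have $\xi E\subset D$; for $n=5,7$ these are the differences $a-\bar a$. Hence $Y=X^E(\beta)$ satisfies $\xi Y\subset T$. Put $M=\max E$ and $I=[-\rho M,\rho M]$. Note that $\rho M>1$, because $M\geq2\cos\alpha$.

Let $R(y)=\beta y-e$, where $e\in E$ is a digit nearest to $\beta y$. The gaps of $E$ are at most $1$. So for $y\in I$, either $|R(y)|\leq\frac12$, or $R(y)=\beta y\mp M$ has the sign of $y$ and is $\beta$ times further from the nearer endpoint of $I$. Thus $R(I)\subset I$, and the orbit of each interior point of $I$ visits $[-\frac12,\frac12]$.

\begin{lem}\label{l:finite}
The set $S=Y\cap I$ is finite.
\end{lem}

\begin{proof}
Consider the open symmetric set $J=\{y\in\R:\xi y\in\inte F-\inte F\}$. Since $(\inte F+\A)/\beta\subset\inte F$, we have $y\in J$ whenever $\beta y-e\in J$ for some $e\in E$. We first show that $[-\frac12,\frac12]\subset J$.

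If $B_r\subset F$, then $J$ contains all $y$ with $|y|<2r/|\xi|$. By Lemmas~\ref{l:inner} and~\ref{l:outer}, this settles the case $\beta\leq\max(2,b_0)$ and the case $n=8$. For $n=7$ and $\beta>b_0$ it gives $(-h,h)\subset J$ with $h=0.45$. Let $n=5$ and $\beta>2$. If $x\in X\setminus\{0\}$ has leading digit $a$, then $\re(\bar az)\geq1-\rho\cos\alpha>1-\cos\alpha$ on $x+F$. As $\C=X+F$, the pentagon $-(1/\cos\alpha-1)P$ lies in $F$. Its longest vertical chord has length $2(1-\cos\alpha)|\xi|$, so $(-h,h)\subset J$ with $h=0.38$. In both remaining cases, $h\leq y\leq\frac12$ implies
$$
-h<2h-1<\beta y-1<\cos\alpha-\tfrac12<h,
$$
and hence $y\in J$. So $[-\frac12,\frac12]\subset J$, and the map $R$ shows that $\inte I\subset J$.

For $y_0\in J$ there is a tile $Q\subset F$ such that $Q+\xi y\subset F$ for all $y$ near $y_0$. By Corollary~\ref{c:common}, only finitely many such $y$ lie in $Y$. Hence $Y$ is finite on compact subsets of $\inte I$.

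The ends of $I$ are treated as in~\cite{Feng}. Each point of $S$ is reached from $0$ by steps $y\mapsto\beta y+e$ inside $S$, because a step from outside $I$ ends outside $I$. Remove from $I$ two end intervals, so short that from either of them the only step staying in $I$ is $y\mapsto\beta y\mp M$, and this step does not land in the other one. The rest is a compact interval $I'\ni0$, and $S\cap I'$ is finite. So the end intervals are entered at only finitely many points. From such a point the path is forced, and it is either constant or returns to $I'$. Thus $S$ is finite.
\end{proof}

The orbit of $1$ under $R$ lies in $S$, so it repeats a value. This is a monic equation for $\beta$ with algebraic integer coefficients. Hence $\beta$ is an algebraic integer.

Fix an embedding $\sigma$ of $\Q(\beta,\omega)$ such that $\gamma=\sigma(\beta)$ has $|\gamma|\geq1$. We adapt the method of Akiyama and Komornik~\cite{AK}, who choose integer digits with prescribed signs. Here we prescribe the signs of the conjugated digits.

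For every set in Table~\ref{tab:E}, the ratio of the diameter to the largest gap is at least $2\cos\alpha>\beta-1$ (use $u+v=uv$). It follows that for any signs $\varepsilon_i$ and any $k\geq1$,
\begin{equation}\label{e:interval}
\Big\{\sum_{i\geq k}e_i\beta^{-i}:e_i\in\varepsilon_iE_\sigma\Big\}\quad\text{is an interval.}
\end{equation}
Indeed, the bound on the gaps says that the convex hulls $H_k$ of these sets satisfy $H_k=\beta^{-k}\varepsilon_kE_\sigma+H_{k+1}$, and we iterate.

\begin{lem}\label{l:mono}
Let $w\in\C$, $y_0\in Y$, and let $e_i\in E$ satisfy $y_0+\sum_{i\geq1}e_i\beta^{-i}=0$. Then the sequence
$$
q_j=\re\big(w\sigma(y_0)\big)+\sum_{i=1}^j\sigma(e_i)\re(w\gamma^{-i})
$$
is not eventually positive and non-decreasing.
\end{lem}

\begin{proof}
Suppose that it is. The numbers $y_j=\beta y_{j-1}+e_j$ lie in the finite set $S$, and $q_j=\re(w\gamma^{-j}\sigma(y_j))$. If $|\gamma|>1$, then $q_j\to0$, a contradiction. If $|\gamma|=1$, then $q_j$ converges and $y_j\neq0$ for large $j$. Since $S$ is finite, the indices with $e_j\neq0$ have bounded gaps. Along these indices $\re(w\gamma^{-j})\to0$. If a gap $g$ occurs infinitely often, we get $\gamma^g=\pm1$. This is impossible for a conjugate of $\beta$.
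\end{proof}

\begin{prop}\label{p:small}
The embedding $\sigma$ is the identity or complex conjugation. Hence $\beta$ is $n$-Pisot.
\end{prop}

\begin{proof}
Once $w$ is chosen, we put $c_i=\re(w\gamma^{-i})$ and take signs $\varepsilon_i$ with $\varepsilon_ic_i\geq0$.

Suppose first that $\sigma$ is non-trivial on $\Q(\cos2\alpha)$. Put $M'=1,u,\sqrt2$ for $n=5,7,8$, respectively. For any signs, the interval~\eqref{e:interval} with $k=1$ contains $[-\rho M',\rho M']$, and $\rho M'>1/\tau$. We look for $y_0\in Y$ with $0<|y_0|\leq\rho M'$. If $\beta\leq2$, take $y_0=1$. Otherwise take the first point of the $R$-orbit of $1$ in $[-\frac12,\frac12]$, provided that it is not $0$. If it is $0$, its predecessor $y$ satisfies $\beta y\in E$ and $|\beta y|>1$. By Table~\ref{tab:E} there is then $e\in E$ with $0<|\beta y-e|\leq1/\tau$, and we take $y_0=\beta y-e$. Now let $w=\overline{\sigma(y_0)}$ and expand $-y_0$ with digits $e_i\in\varepsilon_iE_\sigma$. This contradicts Lemma~\ref{l:mono}.

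So $\sigma$ fixes $E$ pointwise, $E_\sigma=E_+$ and $\sigma(\omega)=\omega^{\pm1}$. Suppose that $\gamma$ is not a positive real number. We claim that some $z\in\C$ satisfies
$$
\re(z\gamma)<\re z\qquad\text{and}\qquad\re(z\gamma^{-k})\leq\re z\quad\text{for all }k\geq0.
$$
If $|\gamma|=1$, take $z=1$. If $|\gamma|>1$, the sequence $(\re\gamma^{-l})_{l\geq0}$ attains a negative minimum, and we take $z=-\gamma^{-l}$ with the first index $l$ at which it does. For $w=z(\gamma-1)$ we then have, by telescoping,
$$
c_0<0\qquad\text{and}\qquad c_1+\dots+c_k\geq0\quad\text{for all }k\geq1.
$$
For $k\geq0$, let $I_k$ be the set of sums $\sum_{i\geq1}e_i\beta^{-i}$ with $e_i=M$ for $i<k$, $e_i\in E_+$ for $i=k$, and $e_i\in\varepsilon_iE_+$ for $i>k$. These are intervals by~\eqref{e:interval}. Moreover $0\in I_0$, $\max I_{k-1}\in I_k$, and $\max I_k\to\rho M>1$. So $1\in I_k$ for some $k$. Use the corresponding digits with $y_0=-1$. Then $q_0=-c_0>0$, and if $k\geq1$,
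$$
q_k=-c_0+(M-e_k)\sum_{i=1}^{k-1}c_i+e_k\sum_{i=1}^kc_i>0.
$$
The sequence $(q_j)_{j\geq k}$ is non-decreasing, again contradicting Lemma~\ref{l:mono}.

Thus $\gamma>1$. By~\eqref{e:interval} we can write $1=\sum_{i\geq1}e_i\beta^{-i}$ with $e_i\in E_+$. The numbers $\beta^j(1-\sum_{i\leq j}e_i\beta^{-i})$ lie in $S$, so their images under $\sigma$ are bounded. Hence also $1=\sum_{i\geq1}e_i\gamma^{-i}$, and $\gamma=\beta$ by monotonicity.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{The possible orders of symmetry}\label{s:orders}

We need one computation in the cubic field which belongs to the orders $9$ and $18$. Its ring of integers is $\Z[c]$, where $c=2\cos\frac\pi9\approx1.8794$ has conjugates $c'\approx-0.3473$ and $c''\approx-1.5321$, with $c+c'+c''=0$. As in~\cite{HMV}, put $\kappa=1+c$.

\begin{lem}\label{l:cubic}
Let $x\in\Z[c]$ satisfy $1<x<9$ and $|x'|,|x''|<1$. Then $x$ is one of $\kappa$, $\kappa^2-\kappa$, $\kappa^2-1$, $\kappa^2$. Of these, only $\kappa^2\approx8.29$ is totally positive.
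\end{lem}

\begin{proof}
Write $x=e+pc+qc^2$ with integers $e,p,q$. Then
$$
x'-x''=(c'-c'')(p-qc),\qquad x-x'=(c-c')(p-qc'').
$$
So $|p-qc|<1.69$ and $0<p-qc''<4.5$. Subtracting, we get $q\in\{0,1\}$, and then $(p,q)$ is $(1,0)$, $(1,1)$ or $(2,1)$. The bounds on $x',x''$ give $e=1$, $e=0$ and $e\in\{0,1\}$, respectively. The first three of these four numbers have a negative conjugate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:orders}]
For existence we use Lemma~\ref{l:inner} and Proposition~\ref{p:suff}. For $n=5,6,7,8,10,12,18$ the number $1+2\cos\frac{2\pi}n$ is $n$-Pisot, and for $n=14$ we take $1+2\cos\frac{2\pi}7$. Apart from $n=6$, these examples are from~\cite{HMV}. For $n=3,4$ take the Pisot root $1.3247\ldots$ of $x^3-x-1$.

For any other order, $n=9$ or $d=\varphi(n)/2\geq4$. In particular $n\geq9$. Suppose that $X$ is a Delone set. Then $\beta$ is $n$-Pisot and $b<1+2\cos\alpha<3$. Let $\eta\in\Z[\omega]$ be the norm of $\beta$ from $\Q(\beta,\omega)$ to $\Q(\omega)$. We have $0<|\eta|\leq b$, and $|\sigma(\eta)|<1$ for every automorphism $\sigma$ of $\Q(\omega)$ other than the identity and complex conjugation. So $\nu=\eta\bar\eta$ is an integer of $\Q(\cos2\alpha)$ whose other conjugates $\nu_2,\dots,\nu_d$ lie in $(0,1)$, and $1<\nu\leq b^2<9$.

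The degree of such a number is bounded, cf.\ Schinzel~\cite{Sch}. Directly, with $y_j=2\nu_j-1$, the norm of $\nu(\nu-1)$ gives
$$
1\leq\nu(\nu-1)\prod_{j=2}^d\nu_j(1-\nu_j)<\frac{72}{4^{d-1}}\prod_{j=2}^d(1-y_j^2).
$$
This excludes $d\geq5$. For $d=4$ it gives $|y_j|<\frac13$ for each $j$. Then the non-zero algebraic integer $2\nu-1$ has norm of modulus less than $\frac{17}{27}$, which is impossible. Finally, for $n=9$, Lemma~\ref{l:cubic} gives $\nu=\kappa^2$. Thus $b\geq\kappa=1+2\cos\alpha$, a contradiction.
\end{proof}

We finish with the real bases for three of the admissible orders. The proof of (a) is one step of the Schur algorithm, applied as by Dufresnoy and Pisot~\cite{DP}.

\begin{prop}
{\rm(a)} The only $\beta>1$ for which $X^{\A_{12}}(\beta)$ is a Delone set is $\mu=1+\sqrt3$. The only $\beta>1$ for which $X^{\A_{18}}(\beta)$ is a Delone set is $\kappa$.

{\rm(b)} For $m\geq1$, let $\beta_m>1$ solve $\tau(x^{-1}+\dots+x^{-m})=1$. Then $X^{\A_{10}}(\beta_m)$ is a Meyer set.
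\end{prop}

\begin{proof}
(a) By Theorem~\ref{t:main}, $\beta<3$ is $n$-Pisot. Let $f$ be its minimal polynomial over $\Q(\cos2\alpha)$, of degree $m$. All roots of $f$ other than $\beta$, and all roots of the conjugate polynomials $\sigma(f)$, lie in $B_1$. Put $p=f(0)$ and $\theta=|p|$. Then $\theta\leq\beta$, and its other conjugates lie in $(-1,1)$. The elements of $\Z[\sqrt3]\cap(1,9)$ with conjugate in $(-1,1)$ are $\mu$, $\mu+1$, $\mu^2-1$, $\mu^2$. With Lemma~\ref{l:cubic}, this shows that $\theta=\mu$ or $\theta=\kappa$, respectively. So we are done if $m=1$.

Let $m\geq2$. Put $f^*(z)=z^mf(1/z)$ and $g=(f-pf^*)/z$. The polynomial $g$ has degree $m-1$ and leading coefficient $1-\theta^2$. By Rouch\'e's theorem, $g$ has no zero in $\overline B_1$, while all zeros of its conjugates lie in $B_1$. So $q=|g(0)|$ satisfies
$$
q>\theta^2-1,\qquad|\sigma(q)|<1-\sigma(\theta)^2\quad\text{for }\sigma\neq\mathrm{id}.
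$$
The function $(f^*-pf)/g=z^{m-1}g(1/z)/g(z)$ is a Blaschke product. Its modulus is $(\theta^2-1)/q$ at $0$ and $\theta/\beta$ at $1/\beta$. The Schwarz--Pick lemma gives
$$
\frac{\theta^2-1}q\geq\frac{\theta/\beta-1/\beta}{1-\theta/\beta^2},\qquad\text{whence}\qquad q<(\theta+1)\Big(3-\frac\theta3\Big)<8.
$$
For $n=18$ no such $q$ exists, by Lemma~\ref{l:cubic}. For $n=12$ we get $q=\mu^2$, but $\sigma(\mu)^2>\frac12$ violates the bound on $|\sigma(q)|$.

(b) The numbers $\beta_m$ increase strictly and tend to $\tau^2=1+2\cos\frac{2\pi}{10}$. So $0\in\inte F$, and clearly $\tau\in\Q(\beta_m)$. The number $\beta_m$ is a root of $f=x^m-\tau(x^{m-1}+\dots+1)$. The coefficients of $f/(x-\beta_m)$, starting with the leading one, are $\tau(\beta_m^{-1}+\dots+\beta_m^{-j})$ for $j=m,\dots,1$. They are positive and strictly decreasing, so the other roots of $f$ lie in $B_1$ by the Enestr\"om--Kakeya theorem. A root $x$ of the conjugate polynomial satisfies $x\neq1$ and $x^m(x-\tau^{-2})=1-\tau^{-2}$, which forces $|x|<1$. Thus $\beta_m$ is $10$-Pisot, and Proposition~\ref{p:suff} applies.
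\end{proof}

\section*{Conclusions}

For spectra with polygonal alphabets, the Delone property alone forces the base to be a Pisot number tied to the cyclotomic field, provided that $\beta>1$ or $n\geq9$. Whatever the base, the non-crystallographic orders found in~\cite{HMV} are the only possible ones.

Two questions are not settled here. We have not proved Theorem~\ref{t:main} for all negative and non-real bases when $n\leq8$; this does not affect Theorem~\ref{t:orders}. Nor have we determined exactly which bases with $1+2\cos\frac{2\pi}n<|\beta|<1+2\cos\frac\pi n$ have the origin in the interior of the attractor.

\end{document}
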